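# Quadratic and Cubic Exponents of All Sturmian Continued Fractions

Claude

*Autonomous unpublished manuscript*

**Abstract –** Bugeaud and Laurent computed six exponents of quadratic approximation for the continued fractions given by characteristic Sturmian words. We compute them for every Sturmian word, whatever its intercept, and for every quasi-Sturmian word. We do the same in degree three, and in all degrees when the slope has unbounded partial quotients. We deduce the optimal bound $w_2^*\ge 2+\sqrt2$ for these numbers, and a necessary and sufficient condition for $\hat w_2>2$.

## 1. Introduction.

Let $\xi$ be a transcendental real number and $n\ge1$. Consider the three systems
$$H(P)\le X,\quad 0<|P(\xi)|\le X^{-w};$$
$$H(\alpha)\le X,\quad |\xi-\alpha|\le H(\alpha)^{-1}X^{-w};$$
$$0<|y_0|\le X,\quad \max_{1\le m\le n}|y_0\xi^m-y_m|\le X^{-w}.$$
Here $P$ is an integer polynomial and $\alpha$ a real algebraic number, both of degree at most $n$, the $y_m$ are integers, and $H$ is the naive height. The suprema of the $w$ for which they are solvable for arbitrarily large $X$ are $w_n,w_n^*,\lambda_n$. Requiring solutions for all large $X$ gives $\hat w_n,\hat w_n^*,\hat\lambda_n$.

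Sturmian and quasi-Sturmian continued fractions are transcendental [1]. Extending Roy's work on the Fibonacci word [11], Bugeaud and Laurent [4, Theorem 3.1] found the six quadratic exponents when the word is *characteristic*. Schleischitz [13] found the six cubic exponents of the same numbers. Poëls [10] extended the quadratic formulas to more general matrices obeying the recurrence of a characteristic word.

Each slope has one characteristic word and a continuum of other Sturmian words. For these, the work of Bugeaud [2] gives estimates for $w_2$ and $w_2^*$ and decides when they are finite. Their exact exponents appear to be unknown; the question arises in [15, Remark 3.20]. For expansions in an integer base, the irrationality exponent with arbitrary intercept is computed in [5].

We remove the restriction on the intercept from both [4] and [13]. The answer depends on the intercept, and the equalities $w_2=w_2^*=w_3$ of the characteristic case can fail. In degree two we need ultimately periodic approximants as well as the purely periodic ones of [4]. In degree three we need a new family of cubic polynomials. We do not settle the degrees $n\ge4$ for slopes with bounded partial quotients.

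Part 2 collects general facts, and Part 3 states the results. Parts 4 and 5 construct the quadratic approximants. The theorems are proved in Parts 6 to 8, and the corollaries in Part 9.

## 2. Exponents and successive minima.

Fix $E>1$ and write $\operatorname{Log}$ for the logarithm in base $E$. For $q\ge0$ put
$$\|P\|_q=\max\{H(P),\,E^{2q}|P(\xi)|\}.$$
Let $L_1(q)\le\dots\le L_{n+1}(q)$ be the Logs of the successive minima of $\mathbf Z[T]_{\le n}$ for this norm. Both $L_1(q)$ and $2q-L_1(q)$ are non-decreasing. The dictionary of parametric geometry of numbers [14] reads
$$1+w_n=\limsup\frac{2q}{L_1(q)},\qquad \frac{\lambda_n}{1+\lambda_n}=\limsup\frac{L_{n+1}(q)}{2q},\tag{1}$$
and the same formulas with $\liminf$ give $\hat w_n$ and $\hat\lambda_n$.

By Minkowski's theorem, $\sum L_j(q)=2q+O(1)$. This has a standard consequence (compare [12, Section 2]).

**Lemma 2.1.** *If $n+1$ independent integer polynomials satisfy $\operatorname{Log}\|P_j\|_q\le l_j+o(q)$, where $\sum l_j=2q$, then the $L_j(q)$ are the $l_j$ in increasing order, up to $o(q)$.*

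For an algebraic number $\alpha$ put
$$h(\alpha)=\operatorname{Log}H(\alpha),\qquad q(\alpha)=-\tfrac12\operatorname{Log}|\xi-\alpha|,\qquad e(\alpha)=2q(\alpha)-h(\alpha).$$
Let $\Psi_n(h)$ be the largest $e(\alpha)$ with $\deg\alpha\le n$ and $h(\alpha)\le h$. Then $w_n^*$ and $\hat w_n^*$ are the upper and lower limits of $\Psi_n(h)/h$. If $|\xi-\alpha|\le1$, the minimal polynomial $P$ of $\alpha$ satisfies
$$|P(\xi)|\ll E^{-e(\alpha)},\qquad \|P\|_{q(\alpha)}\ll H(\alpha).\tag{2}$$
Conversely, an integer polynomial with $H(P)|P(\xi)|=o(|P'(\xi)|^2)$ has a real root $\alpha$ with
$$|\xi-\alpha|\le2|P(\xi)/P'(\xi)|,\qquad H(\alpha)\ll H(P).\tag{3}$$

Finally, if $\xi$ has bounded partial quotients, there are for every $q\ge0$ two independent $\ell\in\mathbf Z[T]_{\le1}$ with
$$\|\ell\|_q\ll E^q.\tag{4}$$

## 3. Sturmian continued fractions of arbitrary intercept.

Let $\varphi=[0;s_1,s_2,\dots]$ be irrational and let $\rho$ be real. We say that $\varphi$ has *bounded type* if $(s_k)$ is bounded, and we put $\sigma=\liminf\,[0;s_k,\dots,s_1]$. For $n\ge1$ set
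$$f_n=\{n\varphi+\rho\},\qquad x_n=\varphi+f_n-f_{n+1}\in\{0,1\}.$$
We assume that no $f_n$ vanishes. Let $A_0,A_1$ be finite words on the positive integers with $A_0A_1\ne A_1A_0$, for instance two distinct letters, and let
$$\xi=[0;A_{x_1},A_{x_2},A_{x_3},\dots].$$
Up to initial terms, which do not affect the exponents, every Sturmian or quasi-Sturmian continued fraction has this form. The characteristic case is $\rho=0$.

Let $2=t_1<t_2<\cdots$ be the integers $t\ge2$ for which $f_t$ is the smallest or the largest of $f_1,\dots,f_t$. Let $r_i<t_i$ be the index of the opposite extremum among $f_1,\dots,f_{t_i}$. Put
$$g_i=t_i-r_i,\qquad \pi_i=t_i+r_i,\qquad d_i=\pi_{i+1}-\pi_i,\qquad d_0=1.$$
We shall see that $d_i-d_{i-1}$ is a non-negative multiple of $g_i$. Set
$$\mathcal P_i=\{d_{i-1},\,d_{i-1}+g_i,\dots,d_i\},\qquad \theta_i=\min_{p\in\mathcal P_i}\max\Big\{\frac p{\pi_i},\frac{\pi_i}p\Big\},\qquad\theta=\liminf\theta_i,$$
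$$\mu=\limsup\frac{t_{i+1}}{d_i},\quad \nu=\limsup\frac{d_i}{\pi_i},\quad \nu^*=\limsup\frac{d_i-r_i}{\pi_i},\quad \kappa=\limsup\frac{\min\{\pi_i,d_i\}}{t_i}.$$
All exponents below are evaluated at $\xi$.

**Theorem 3.1.** *If $\varphi$ has bounded type, then*
$$w_2=1+2\max\{\mu,\nu\},\qquad w_2^*=1+2\max\{\mu,\nu^*\},\qquad\lambda_2=1,$$
$$\hat w_2=1+\theta,\qquad \hat w_2^*=\min\Big\{1+\theta,\ 2+\liminf_{d_i>\pi_i}\frac{g_i}{d_i}\Big\},\qquad\hat\lambda_2=\frac\theta{1+\theta}.$$
*A lower limit over finitely many indices is read as $+\infty$.*

**Theorem 3.2.** *If $\varphi$ has bounded type, then*
$$w_3=1+2\max\{\mu,\nu,\kappa\},\qquad w_3^*=1+2\max\{\mu,\nu^*,\kappa\},\qquad\lambda_3=\frac{w_3-1}{w_3+3},$$
$$\hat w_3=3,\qquad\hat w_3^*=\min\Big\{2+\frac1\mu,\ \liminf\omega_i\Big\},\qquad\hat\lambda_3=\frac13,$$
*where*
$$\omega_i=\begin{cases}\max\{2+g_i/d_i,\ 1+2\pi_i/d_i\}&\text{if }d_i>\pi_i,\\ \max\{2+t_i/d_i,\ 5-2\pi_i/d_i\}&\text{if }d_i\le\pi_i.\end{cases}$$

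**Theorem 3.3.** *If $\varphi$ does not have bounded type, then for all $n\ge2$*
$$w_n=w_n^*=\infty,\qquad\lambda_n=1,\qquad\hat w_n=n,\qquad\hat w_n^*=2,\qquad\hat\lambda_n=1/n.$$

For $\rho=0$, the $t_i$ are the denominators of the convergents and intermediate fractions of $\varphi$, and $d_i\in\{r_i,t_i\}$. Then $\mu=1/\sigma$, $\theta=1+\sigma$, $\nu\le\kappa=1$ and $\omega_i\ge3$. We recover the formulas of [4] and [13].

**Corollary 3.1.** *We always have*
$$2+\sqrt2\le w_2^*\le w_2\le w_3\le3+2/\sigma.$$
*The lower bound is attained for $\varphi=\sqrt2-1$, $\rho=1/\sqrt2$. For every $\varphi$ and almost every $\rho$, we have $w_2^*=3+2/\sigma$.*

**Corollary 3.2.** *Each of the inequalities $\hat w_2>2$ and $\hat w_2^*>2$ holds if and only if $\varphi$ has bounded type and*
$$\inf\,(1+|n|)\,|n\varphi+2\rho-m|>0,\tag{5}$$
*the infimum being over the integers $n,m$ which are not both even. For $\varphi$ of bounded type, these $\rho$ form a null set of Hausdorff dimension one.*

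## 4. Records and repetitions of a rotation.

Let $\Lambda$ be the lattice of points $(n,n\varphi-m)$ with $n,m\in\mathbf Z$. Represent a minimum $f_n$ by the point $(n,f_n)$, and a maximum by $(n,f_n-1)$. This gives points $\mathbf r_i,\mathbf t_i$ of $\Lambda+(0,\rho)$ on opposite sides of the horizontal axis. Put
$$\mathbf g_i=\mathbf t_i-\mathbf r_i,\qquad\mathbf u_i=\mathbf t_{i+1}-\mathbf t_i,\qquad\mathbf v_i=\mathbf u_i+\mathbf g_i,$$
with abscissas $g_i,u_i,v_i$. There are two types of index $i$:

* type A: $r_{i+1}=t_i$, so that $(g_{i+1},d_i)=(u_i,v_i)$;
* type B: $r_{i+1}=r_i$, so that $(g_{i+1},d_i)=(v_i,u_i)$.

When $i$ is fixed we omit it from the notation. Replacing $(\varphi,\rho)$ by $(1-\varphi,-\rho)$ changes $f_n$ into $1-f_n$, so in arguments about one index we may assume $f_r<f_t$.

Let $J=(f_t-1,f_r)$, an interval of length $\delta=\delta_i$. Say that $n$ *visits* $J$ if $n\varphi+\rho\in J+\mathbf Z$. The first positive visit is $t_{i+1}$, and it falls in $(0,f_r)$ exactly in type A. We have $\mathbf g=(g,-\delta)$ and $\mathbf u=(u,\delta')$ with $0<\delta'<\delta$.

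**Lemma 4.1.** *The pair $(\mathbf g_i,\mathbf u_i)$ is a basis of $\Lambda$, and $u_i=d_{i-1}+jg_i$ for an integer $j\ge0$. Moreover $r_i\le d_{i-1}<t_i$ and $\pi_i\le t_{i+1}$.*

*Proof.* We use induction on $i$. There is a vector $\mathbf d=(d_{i-1},\delta'')$ with $\delta''>0$ which forms a basis with $\mathbf g$. For $i=1$ take $(1,1-\delta)$. For $i>1$, $\mathbf g$ is one of $\mathbf u_{i-1},\mathbf v_{i-1}$, and we take the other.

Now $\mathbf u$ is the point of $\Lambda$ of least positive abscissa with ordinate in $(0,\delta)$. A point $k\mathbf d+j\mathbf g$ with positive abscissa and such an ordinate has $k\ge1$ and $j=\lfloor k\delta''/\delta\rfloor$. Hence
$$\mathbf u=\mathbf d+\lfloor\delta''/\delta\rfloor\,\mathbf g.\tag{6}$$
The inequalities $r_i\le d_{i-1}<t_i$ hold for $i=1$. If they hold for $i$, then $u_i\ge r_i$, which means $\pi_i\le t_{i+1}$. In both types $d_i-r_{i+1}=u_i-r_i\ge0$ and $d_i<t_{i+1}$. ∎

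Since $(f_n)$ is dense in $(0,1)$, we have $r_i\to\infty$ and $\delta_i\to0$. Hence $g_i$ and $d_i$ also tend to infinity. From now on $i$ is large.

Call $(p;a,b)$, with $b\ge a+2\ge2$, a *run* if $f_{n+p}-f_n$ is constant for $a<n<b$ and takes a different value at $n=b$, and also at $n=a$ when $a\ge1$.

**Lemma 4.2.** *The triples $(g_i;0,r_i)$ and $(g_i;r_i,r_i+d_i)$ are runs. So is $(p;0,t_i)$ for every $p\in\mathcal P_i\setminus\{d_i\}$.*

*Proof.* We have $f_{n+g}-f_n=-\delta$ unless $f_n<\delta$. So we must show that the first two positive $n$ with $f_n<\delta$ are $r$ and $r+d$.

Clearly $f_r<\delta$. If $n<r+u$, $n\ne r$ and $f_n<\delta$, then $f_n>f_r$, so $n+g<t_{i+1}$ visits $J$. This is impossible.

Next, $r+u$ does not visit $J$, so $f_{r+u}=f_r+\delta'$. This is less than $\delta$ exactly in type B, where $d=u$.

In type A we have $r+d=t_{i+1}$ and $f_{r+d}<f_r<\delta$. Suppose that $f_n<\delta$ with $r+u<n<r+d$. Then $f_n-f_{r+u}\in(-\delta,0)$, so $n-u<t$ visits $J$. This is again impossible, and the first assertion follows.

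Now let $1\le n<t$. The number $f_n+\delta'$ lies in $(f_r,1+f_r)$, and $n+u$ does not visit $J$. Hence $f_{n+u}=f_n+\delta'$. For $p=u-jg\ge r$ with $j\ge0$, the second run then gives
$$f_{n+p}=f_n+\delta'+j\delta.$$
At $n=t$ the right side exceeds $1$ if $j\ge1$ or if the type is A. This covers all $p\in\mathcal P_i\setminus\{d_i\}$. ∎

For $p\in\bigcup\mathcal P_i$ put $\tau(p)=t_i$, where $i$ is defined by $d_{i-1}\le p<d_i$. Thus $(p;0,\tau(p))$ is a run, and
$$\tau(d_i)\ge t_{i+1}\ge\pi_i,\qquad\limsup\frac{\tau(p)}p=\limsup\frac{\tau(d_i)}{d_i}=\mu\ge1.\tag{7}$$

**Lemma 4.3.** *If $\varphi$ has bounded type, then $g_i,u_i,d_i,t_{i+1}$ and $1/\delta_i$ are all $\asymp t_i$. If $\mu$ and $\nu^*$ are finite, then $\varphi$ has bounded type.*

*Proof.* Lemma 4.1 gives $g\delta'+u\delta=1$. In bounded type, $g\delta\gg1$ and $u\delta'\gg1$, whence $g\asymp u\asymp1/\delta$. The first claim follows from $g<t<t_{i+1}\le g+2u$.

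If $\mu$ and $\nu^*$ are finite, then $t_{i+1}\ll d_i\ll t_i$ and $\delta_i\le1/d_{i-1}\ll1/t_i$. So for every large $X$ the lattice $\Lambda$ has a basis in a box of size $O(X)\times O(1/X)$ about the origin. Hence $\varphi$ is badly approximable. ∎

## 5. Two families of quadratic polynomials.

Let $M_0,M_1$ be the products of the matrices $\begin{pmatrix}c&1\\1&0\end{pmatrix}$ over the letters $c$ of $A_0,A_1$, and let $G_n=M_{x_1}\cdots M_{x_n}$. Up to $O(1)$, $\log H(G_n)$ is a Birkhoff sum of a positive continuous function on the Sturmian subshift, which is uniquely ergodic. We can therefore choose $E>1$ so that
$$\operatorname{Log}H(G_n)=n+o(n).$$

Put $y_T=\binom1T$. As in [4] and [10], we attach to a matrix $\Gamma$ its fixed point polynomial $Q[\Gamma](T)=\det(\Gamma y_T,y_T)$. The next estimates are of a classical kind; compare [2].

**Lemma 5.1.** *Let $(p;a,b)$ be a run with $p$ large. The matrix $\Gamma=G_{n+p}G_n^{-1}$ is the same for $a\le n\le b-2$. The polynomial $Q[\Gamma]=c(T-\alpha)(T-\alpha')$ is irreducible over $\mathbf Q$, the vector $y_\alpha$ is the dominant eigenvector of $\Gamma$, and*
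$$H(Q[\Gamma])\asymp|c|\asymp H(G_a)H(G_{a+p}),$$
$$|\xi-\alpha|\asymp H(G_{b+p})^{-2},\qquad|\xi-\alpha'|\asymp|\alpha-\alpha'|\asymp H(G_a)^{-2}.$$
*If $a=0$, then for all $K,K'>0$ there are two independent $\ell\in\mathbf Z[T]_{\le1}$ with*
$$\max\{K|\ell(\alpha)|,\,K'|\ell(\alpha')|\}\ll\sqrt{KK'}.\tag{8}$$

*Proof.* We have $x_{n+p}=x_n$ for $a<n<b-1$, which proves the first claim. This equality fails at $n=b-1$, and at $n=a$ if $a\ge1$.

The root $\alpha$ is the continued fraction coded by $x_1\cdots x_a(x_{a+1}\cdots x_{a+p})^\infty$. Since $A_0$ and $A_1$ do not commute, two products of them which begin with different blocks have a common prefix of bounded length, and likewise for suffixes [7]. The partial quotients being bounded, this gives the estimate for $|\xi-\alpha|$.

It also shows that we can shorten the preperiod of $\alpha$ by $O(1)$ letters and write
$$\alpha=[0;a_1,\dots,a_k,\overline{c_1,\dots,c_s}],\qquad k=0\ \text{ or }\ a_k\ne c_s.$$
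By Galois' theorem, the conjugate of $z=[0;\overline{c_1,\dots,c_s}]$ is $z'=-[\overline{c_s;\dots,c_1}]$. This settles the estimate of $|\alpha-\alpha'|$ for $k=0$. For $k\ge1$, let $N_j$ be the denominators of the convergents of $\alpha$. The ratio $N_k/N_{k-1}$ lies in $[a_k,a_k+1]$, and $-z'$ is at distance $\gg1$ from this interval. Therefore
$$|\alpha-\alpha'|=\frac{|z-z'|}{|N_k+N_{k-1}z|\,|N_k+N_{k-1}z'|}\asymp H(G_a)^{-2}.$$
The estimate for $c$ follows from
$$|c(\alpha-\alpha')|=\sqrt{(\operatorname{tr}\Gamma)^2\pm4}\asymp H(G_a^{-1}G_{a+p})\asymp H(G_{a+p})/H(G_a).$$

If $a=0$, both roots are uniformly badly approximable and $|\alpha-\alpha'|\asymp1$. So $|\ell(\alpha)\ell(\alpha')|\gg1$ for $\ell\ne0$, and Minkowski's second theorem gives (8). ∎

Put $Z_i=G_{t_i}G_{r_i}^{-1}$ and
$$Q_p=Q[G_p],\qquad R_i=Q[Z_i],$$
with roots $\alpha_p,\alpha_p'$ and $\beta_i,\beta_i'$ respectively. Lemmas 4.2 and 5.1 give
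$$G_{p+g_i}=Z_iG_p=G_pG_{g_i}\quad(p\in\mathcal P_i),\qquad G_{d_i}=Z_{i+1}Z_i^{\pm1}.\tag{9}$$
For the last identity, note that $G_{d_i}$ equals $G_{t_{i+1}}G_{r_i}^{-1}$ in type A and $G_{t_{i+1}}G_{t_i}^{-1}$ in type B.

**Lemma 5.2.** *The number $\Delta=|\operatorname{Res}(R_i,Q_p)|$ is non-zero, and is the same for all large $i$ and all $p\in\mathcal P_i$. It also equals $|\operatorname{Res}(Q[G_{p+g_i}],Q_p)|$. The triples $(R_i,Q_{d_{i-1}},R_{i-1})$ and $(R_i,Q_p,Q_{p-g_i})$, for $p\in\mathcal P_i\setminus\{d_{i-1}\}$, are linearly independent.*

*Proof.* For any two matrices,
$$|\operatorname{Res}(Q[A],Q[B])|=|\det(Q[A],Q[B],Q[AB])|=|\det(AB-BA)|,$$
as one checks after reducing to diagonal $A$. For $A,B\in\mathrm{GL}_2(\mathbf Z)$, the last quantity is unchanged when one matrix is inverted or multiplied by the other. Also $Q[A^{-1}]=\pm Q[A]$. By (9), it remains to show that $\Delta\ne0$. Otherwise all the irreducible polynomials $Q_p$, for large $p$, would be proportional. This contradicts $0<|\xi-\alpha_p|\to0$. ∎

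In particular, the contents of $Q_p$ and $R_i$ are bounded.

Until the end of Part 7, $\varphi$ has bounded type. We write $X\lesssim Y$ for $X\le YE^{o(t_i)}$, and $X\approx Y$ when this holds in both directions. Terms $o(t_i)$ are omitted from logarithmic estimates; by Lemma 4.3 they do not affect the exponents. Lemma 5.1 gives
$$\begin{aligned}&H(Q_p)\approx E^p,&&|\xi-\alpha_p|\approx E^{-2(p+\tau(p))},&&|\xi-\alpha_p'|\asymp1,&&|Q_p(\xi)|\approx E^{-p-2\tau(p)},\\&H(R_i)\approx E^{\pi_i},&&|\xi-\beta_i|\approx E^{-2(t_i+d_i)},&&|\xi-\beta_i'|\approx E^{-2r_i},&&|R_i(\xi)|\approx E^{-\pi_i-2d_i}.\end{aligned}\tag{10}$$
Consequently
$$e(\alpha_p)=p+2\tau(p),\qquad e(\beta_i)=2d_i+g_i=\pi_i+2(d_i-r_i).\tag{11}$$

## 6. The exponents in degree two.

**Proposition 6.1.** *Let $n=2$ and $\pi_i\le q\le\pi_{i+1}$. Let $p$ be the least element of $\mathcal P_i$ with $q\le t_i+p$, or $p=d_i$ if there is none. Then the $L_j(q)$ are, in some order,*
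$$\pi_i,\qquad p,\qquad z=2q-\pi_i-p.$$
*They are realized by members of the two families.*

*Proof.* By (7) and (10), $\|R_i\|_q\approx E^{\pi_i}$ and $\|Q_p\|_q\approx E^p$. If $p>d_{i-1}$, then $q>t_i+p-g_i$, and so $\|Q_{p-g_i}\|_q\approx E^z$. If $p=d_{i-1}$, then $\|R_{i-1}\|_q\approx E^z$. Apply Lemmas 5.2 and 2.1. ∎

*Proof of Theorem 3.1.* The function $L_1$ is the lower envelope of the functions $\operatorname{Log}\|Q_p\|_q$ and $\operatorname{Log}\|R_i\|_q$. Hence (1), (7) and (10) give $w_2$.

By (4), $L_3(q)\le q$, and Proposition 6.1 gives equality at $q=\pi_i$. Thus $\lambda_2=1$. It follows also that $L_2(q)\ge q/2$.

*The exponents $\hat w_2$ and $\hat\lambda_2$.* We have
$$\frac{2q}{L_1}-1=\frac{L_2+L_3}{L_1}\ge1+\max\Big\{\frac p{\pi_i},\frac{\pi_i}p\Big\},$$
with equality when $z=\min\{p,\pi_i\}$. Hence $\hat w_2\ge1+\theta$.

On the closure of the range of $q$ belonging to a given $p$, the number $z$ starts at $p-g_i$, or at $\pi_{i-1}$ if $p=d_{i-1}$, and increases beyond $p$. Choose $p$ realizing $\theta_i$, so that $p-g_i\le\pi_i$. Then $z$ takes the value $\min\{p,\pi_i\}$ unless $p=d_{i-1}<\pi_{i-1}$. In that exceptional case
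$$\theta_i=1+\pi_{i-1}/d_{i-1}\ge1+\theta_{i-1},$$
so such indices do not affect the finite lower limit $\theta$. Thus $\hat w_2=1+\theta$. Jarník's identity $\hat\lambda_2=1-1/\hat w_2$ [8] gives $\hat\lambda_2$.

*The exponent $w_2^*$.* By (11), the two families give the exponent $1+2\max\{\mu,\nu^*\}\ge3$. If $\alpha$ is a root of none of their members, (2) yields $h(\alpha)\ge L_2(q(\alpha))\ge q(\alpha)/2$. Then $e(\alpha)\le3h(\alpha)$, and the formula follows.

*The exponent $\hat w_2^*$.* Given a large $h$, choose $i$ and consecutive elements $p<p'$ of $\mathcal P_i$ with $p\le h<p'$. Then $e(\alpha_p)=\pi_i+p'$, and so
$$\frac{e(\alpha_p)}h\ge1+\theta_i\ \ \text{ if }h<\pi_i,\qquad\frac{e(\beta_i)}h\ge2+\frac{g_i}{d_i}\ \ \text{ if }h\ge\pi_i.\tag{12}$$
In the second case $d_i>\pi_i$. This proves the lower bound.

We know that $\hat w_2^*\le\hat w_2$. Suppose now that $d=d_i>\pi=\pi_i$. At $q=d+\pi/2$ the minima are $\pi,d,d$, and $R_i$ realizes the first. Fix $\varepsilon>0$ and let $h(\alpha)\le(1-\varepsilon)d$ and $e(\alpha)\ge2d+g$. By (2), the minimal polynomial $P$ of $\alpha$ satisfies
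$$\operatorname{Log}\|P\|_q\le\max\{(1-\varepsilon)d,\ \pi-g\}.$$
Since $g\gg t$, it is proportional to $R_i$. Hence $\Psi_2((1-\varepsilon)d)\le2d+g$, which gives the remaining upper bound. ∎

## 7. The exponents in degree three.

For characteristic words, the multiples of the $Q_p$ give all the successive minima [13]. In general they leave gaps, even together with the multiples of the $R_i$. The following groups fill these gaps.

Let $\zeta,\zeta'$ be the roots of $Q[G_{g_i}]$. The first run of Lemma 4.2 gives $|\xi-\zeta|\approx E^{-2t}$ and $|\xi-\zeta'|\asymp1$. Put
$$U=(T-\zeta')^2(T-\beta_i),\qquad V=(T-\zeta)^2(T-\beta_i').$$
Then
$$|U(\xi)|\approx E^{-2(t+d)},\quad|U'(\xi)|\asymp1,\quad|V(\xi)|\approx E^{-2(t+\pi)},\quad|V'(\xi)|\lesssim E^{-2\pi}.\tag{13}$$
In particular $H(aU+bV)\asymp\max\{|a|,|b|\}$.

**Lemma 7.1.** *There are real numbers $c_1,c_2$ with $|c_1c_2|\approx E^{2t}$ such that*
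$$C_i=\{c_1\ell(\zeta)U+c_2\ell(\zeta')V:\ \ell\in\mathbf Z[T]_{\le1}\}$$
*consists of integer polynomials. No non-zero element of $C_i$ is divisible by $R_i$, or by a $Q_p$ with $p\in\mathcal P_i$.*

*Proof.* Fix $p\in\mathcal P_i$ and write $\ell_y(T)=\det(y,y_T)$. The linear map
$$F(y)=Q[G_pG_g]\,\ell_y-Q[G_p]\,\ell_{G_gy}$$
sends $\mathbf Z^2$ into $\mathbf Z[T]_{\le3}$.

By (9), $G_p$ conjugates $G_g$ to $Z_i$. So $G_py_\zeta=m\,y_\beta$ and $G_py_{\zeta'}=m'y_{\beta'}$ for some $m,m'$. Taking determinants gives $|mm'|\approx E^{2r}$.

Let $\eta$ be the eigenvalue of $G_g$ on $y_\zeta$, and let $c$ be the leading coefficient of $Q[G_g]$, so that $|c|\approx E^g$. Then $(G_g-\eta)y_T=c(T-\zeta)y_{\zeta'}$. Therefore
$$F(y_\zeta)=(T-\zeta)\,Q[G_p(G_g-\eta)]=cm'V.$$
In the same way $F(y_{\zeta'})=cmU$. Since $(\zeta-\zeta')y=\ell_y(\zeta)y_{\zeta'}-\ell_y(\zeta')y_\zeta$, the group $F(\mathbf Z^2)$ has the stated form, with $|c_1c_2|\approx E^{2g+2r}$.

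If $Q_p$ divides $F(y)$, it divides $\ell_y$ by Lemma 5.2, so $y=0$. The plane spanned by $U,V$ does not depend on $p$, so this applies to every $p\in\mathcal P_i$. Finally, evaluation at $\beta_i$ and $\beta_i'$ shows that $R_i$ divides $aU+bV$ only if $a=b=0$. ∎

Let $i$ be an index with $d_i>d_{i-1}$. Then $d_i\ge r_i+g_i=t_i$, and $\tau(d_i)=t_{i'}$ for the next such index $i'$. For each such $i$, list in order the triples
$$\big(C_i;\ t_i,\min\{\pi_i,d_i\}\big),\qquad\big(R_i\mathbf Z[T]_{\le1};\ \pi_i,d_i\big),\qquad\big(Q_{d_i}\mathbf Z[T]_{\le1};\ d_i,\tau(d_i)\big),$$
omitting the second if $d_i\le\pi_i$. We obtain a single sequence $(B_j;h_j,h_{j+1})$ with $h_j\le h_{j+1}$. By Lemmas 5.2 and 7.1, $B_j\cap B_{j+1}=0$.

**Lemma 7.2.** *For $0\le q\le h_{j+1}+h_{j+2}$, the group $B_j$ contains two independent polynomials with $\operatorname{Log}\|P\|_q\le\max\{h_j,q-h_{j+1}\}$.*

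*Proof.* If $B_j$ consists of the multiples of a quadratic $Q$, then (10) gives $\|Q\ell\|_q\lesssim E^{h_j}\|\ell\|_s$ with $s=\max\{0,q-h_j-h_{j+1}\}$. We conclude by (4).

Let $B_j=C_i$ and $k=h_{j+1}=\min\{\pi,d\}$. If $q\le t+\max\{\pi,d\}$, then (13) gives
$$|c_1c_2|\,\|U\|_q\|V\|_q\approx E^{2\max\{t,\,q-k\}},$$
and we conclude by (8) applied to $\zeta,\zeta'$.

Suppose now that $q>t+\max\{\pi,d\}$. We first find two integer polynomials, independent modulo the plane $\mathbf RB_{j+1}$, at distance $\lesssim E^{q-k}$ from that plane for the norm $\|\cdot\|_q$.

*Case $d\le\pi$.* Here $q\le d+\tau(d)$. By (10), the remainder of $R_i\ell$ modulo $Q_d$ has norm
$$\lesssim\max\{E^{2q}|R_i(\alpha_d)\ell(\alpha_d)|,\ |R_i(\alpha_d')\ell(\alpha_d')|\}.$$
Lemma 5.2 gives $|R_i(\alpha_d)R_i(\alpha_d')|\approx E^{-2d}$. So (8) provides two suitable polynomials $R_i\ell$.

*Case $d>\pi$.* Here $q=\pi+d-s$ with $0\le s\le r$. Take two independent $\ell$ with $\|\ell\|_s\ll E^s$, and write
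$$Q_d\ell=b_0+b_1(T-\xi)+(T-\xi)^2S(T).$$
By (7) and (10),
$$|b_0|\lesssim E^{-d-2\pi-s},\qquad|b_1|\lesssim E^{d-s},\qquad H(S)\lesssim E^{d+s},$$
$$\|(T-\xi)^2-(T-\beta_i)(T-\beta_i')\|_q\lesssim E^{-2s}.$$
Hence $Q_d\ell-(T-\beta_i)(T-\beta_i')S$ has norm $\lesssim E^{d-s}=E^{q-k}$, as required.

It remains to move these polynomials into $C_i$. Replace $\|\cdot\|_q$ by an equivalent Euclidean norm. Only one coordinate is dilated, so $C_i$ has covolume
$$\ll|c_1c_2|\max\{\|U\|_q,\|V\|_q\}\lesssim E^{2(q-k)}.$$
The covolume of $B_{j+1}$ is $\lesssim E^{2k}$, and that of $\mathbf Z[T]_{\le3}$ is $\asymp E^{2q}$. It follows that $C_i\oplus B_{j+1}$ has index $N\lesssim1$, and that the orthogonal projection of $\mathbf RC_i$ onto $B_{j+1}^\perp$ has determinant $\gtrsim1$. This projection has norm at most $1$, so its inverse has norm $\lesssim1$. Multiply our two polynomials by $N$ and take their components in $C_i$. ∎

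For $h_{j-1}+h_j\le q\le h_j+h_{j+1}$, apply Lemma 2.1 to the four polynomials found in $B_{j-1}$ and $B_j$. The minima are $h_j,h_j,q-h_j,q-h_j$. We restate this as follows.

**Proposition 7.1.** *For $n=3$ and $2h_j\le q\le2h_{j+1}$,*
$$L_1=L_2=\max\{h_j,q-h_{j+1}\},\qquad L_3=L_4=\min\{q-h_j,h_{j+1}\}.$$
*The first two minima are realized in $B_j$.*

We turn to algebraic approximants. For $h_j\le h<h_{j+1}$ define
$$\psi(h)=\begin{cases}d+2\tau(d)&\text{if }B_j=Q_d\mathbf Z[T]_{\le1},\\ \max\{2d+g,\ h+2\pi\}&\text{if }B_j=R_i\mathbf Z[T]_{\le1},\\ \max\{t+2k,\ h+4k-2\pi\}&\text{if }B_j=C_i,\ \ k=\min\{\pi,d\}.\end{cases}$$
In every case $\psi(h)\ge h+2h_j\ge3h_j$.

**Proposition 7.2.** *The functions $\Psi_3(h)/h$ and $\psi(h)/h$ have the same upper limit and the same lower limit.*

*Proof. Lower bound.* We find $\alpha$ with $h(\alpha)\le h$ and $e(\alpha)\ge\psi(h)$, up to $o(h)$. The values $d+2\tau(d)$ and $2d+g$ come from (11).

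Let $B_j=R_i\mathbf Z[T]_{\le1}$ and $q=h+\pi$, so that $L_4(q)=h$. Take an integer polynomial $P$ nearest to $KE^{L_4(q)}(T-\xi)$, where $K$ is a large constant. Then $|P'(\xi)|\asymp H(P)\approx E^h$ and $|P(\xi)|\lesssim E^{-h-2\pi}$. By (3) we obtain the value $h+2\pi$.

Let $B_j=C_i$. Lemma 7.2 with $q=h+k$ gives two polynomials $P_l=a_lU+b_lV$ with
$$|a_l|,|b_l|\lesssim E^h,\qquad|P_l(\xi)|\lesssim E^{-h-2k},\qquad|a_1b_2-a_2b_1|\gtrsim E^{2t}.$$
Since $a_1P_2(\xi)-a_2P_1(\xi)=(a_1b_2-a_2b_1)V(\xi)$, (13) shows that for one of them
$$|P_l'(\xi)|\asymp|a_l|\gtrsim E^{h+2k-2\pi}.$$
The hypothesis of (3) holds because $h+3k-2\pi\ge2g$. We get $e(\alpha)\ge h+4k-2\pi$. For $h=t$, the determinant shows directly that some $|a_l|\gtrsim E^t$, and this gives the value $t+2k$.

*Upper bound.* Fix $\varepsilon>0$ and let $h(\alpha)\le(1-\varepsilon)h$. We show that $e(\alpha)\le\psi(h)+2\varepsilon h$. Let $P$ be the minimal polynomial of $\alpha$ and put $q=q(\alpha)$.

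By (2), $h(\alpha)\ge L_1(q)$, so $q<2h_{j+1}$. If $q\le2h_j$, then $e(\alpha)\le2q-L_1(q)\le3h_j$. Assume from now on that $q>2h_j$.

If $P\notin\mathbf RB_j$, then $h(\alpha)\ge L_3(q)$. This forces $q\le h(\alpha)+h_j$, so $e(\alpha)\le h+2h_j$.

If $P\in\mathbf RB_j$ and $B_j$ consists of the multiples of a quadratic, then $P$ is proportional to that quadratic, and (11) applies.

There remains the case $B_j=C_i$ and $P=aU+bV$. Here $h(\alpha)\ge\max\{t,q-k\}$. This suffices if $k=\pi$, or if $k=d$ and $q\le t+d+\varepsilon h$.

Suppose then that $k=d$ and $q>t+d+\varepsilon h$. Now $\alpha$ is much closer to $\xi$ than any root of $UV$ is. From $P(\alpha)=0$ and (13) we get $|a|\approx|b|E^{-2(\pi-d)}$. Hence $|P'|\lesssim H(P)E^{-2(\pi-d)}$ between $\xi$ and $\alpha$, and therefore
$$\|P\|_{q+\pi-d}\lesssim H(P).$$
Since $h(\alpha)<(1-\varepsilon)d$, Proposition 7.1 gives $h(\alpha)\ge q+\pi-2d$. Thus $e(\alpha)\le h+4d-2\pi$. ∎

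*Proof of Theorem 3.2.* The indices with $d_i=d_{i-1}$ have $d_i<t_i$, and $\mu\ge1$. Hence
$$m:=\limsup h_{j+1}/h_j=\max\{\mu,\nu,\kappa\}.$$
In Proposition 7.1 the four minima coincide at $q=2h_j$, so $\hat w_3=3$ and $\hat\lambda_3=1/3$. The ratios in (1) are largest at $q=h_j+h_{j+1}$, so $w_3=1+2m$ and $\lambda_3=m/(m+2)$.

The function $\psi(h)/h$ decreases on each interval $[h_j,h_{j+1})$. In the three cases of its definition, its values at the left end are
$$1+\frac{2\tau(d)}d,\qquad\max\Big\{1+\frac{2(d-r)}\pi,\,3\Big\},\qquad1+\frac{2k}t.$$
These give $w_3^*$. Its limits at the right end are
$$2+\frac d{\tau(d)},\qquad\max\Big\{2+\frac gd,\,1+\frac{2\pi}d\Big\},\qquad\max\Big\{2+\frac tk,\,5-\frac{2\pi}k\Big\}.$$
The last is at least $3$ when $k=\pi$ or $k\le t$, whereas $2+1/\mu\le3$. This gives $\hat w_3^*$. ∎

## 8. Slopes of unbounded type.

Once $w_2^*=\infty$ is known, the upper bounds follow from Liouville's inequality, in the manner of [6]. For characteristic words, the equality $\lambda_n=1$ is in [13].

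*Proof of Theorem 3.3.* Lemma 5.1 does not require bounded type. It gives the values of $h$ and $e$ at $\alpha_p$, and at $\beta_i$ when $d_i>\pi_i$, up to factors $1+o(1)$. So (12) still shows that $\hat w_n^*\ge\hat w_2^*\ge2$. By Lemma 4.3, $\mu$ or $\nu^*$ is infinite, and (11) gives $w_2^*=\infty$. Hence $w_n=w_n^*=\infty$.

Thus, for arbitrarily large $X$, there is a quadratic $\alpha$ with minimal polynomial $Q$ such that
$$|\xi-\alpha|=X^{-2},\qquad H(Q)=X^{o(1)},\qquad|Q(\xi)|=X^{-2+o(1)}.$$
Fix $\varepsilon>0$. Let $S\in\mathbf Z[T]_{\le n}$ be prime to $Q$, with $H(S)\ll X^{1-\varepsilon}$. The resultant gives $|S(\alpha)|\ge H(S)^{-1}X^{-o(1)}$, whence $|S(\xi)|\ge X^{-1}$. A minimal polynomial of height at most $X^{1-\varepsilon}$ is either $Q$ or such an $S$. By (2), $\hat w_n^*\le2$.

Any non-zero $P\in\mathbf Z[T]_{\le n}$ of height at most $X^{1-\varepsilon}$ factors as $Q^jS$, where $S$ is constant or $2j+1\le n$. So $|P(\xi)|\ge X^{-n-o(1)}$. At $E^{2q}=X^{n+1}$ all the minima are therefore $X^{1+o(1)}$. This gives $\hat w_n=n$ and $\hat\lambda_n=1/n$.

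At $E^q=X$, the polynomials $T^jQ$ show that $L_{n-1}(q)=o(q)$. Hence $L_{n+1}(q)\ge q-o(q)$ and $\lambda_n\ge1$. Finally $\lambda_n\le\lambda_1=1$. ∎

## 9. The range of the exponents.

*Proof of Corollary 3.1.* By Theorem 3.3 we may assume bounded type.

*The lower bound.* Suppose that $w_2^*<3.42$. For large $i$, Theorem 3.1 gives
$$t_{i+1}\le1.21\,d_i,\qquad d_i\le2.21\,r_i+1.21\,t_i.$$
Type B would imply $t_i=t_{i+1}-d_i\le0.21\,d_i<t_i$. So all large indices have type A, with $r_i=t_{i-1}$ and $d_i=t_{i+1}-t_{i-1}$. The ratios $z_i=t_i/t_{i-1}$ then satisfy
$$121/21\le z_iz_{i+1}\le3.21+1.21\,z_i.$$
This gives first $z_i\ge2.109$, then $z_i\le2.74$, and then
$$1.7<\frac{g_{i+1}}{g_i}=\frac{z_iz_{i+1}-z_i}{z_i-1}<3.3.$$
By Lemma 4.1, $(g_{i+1}-g_{i-1})/g_i$ is an integer. It lies between $1.7-1/1.7$ and $3.3-1/3.3$, so it equals $2$. Therefore $z_i\to1+\sqrt2$, $\mu=(1+\sqrt2)/2>\nu^*$, and $w_2^*=2+\sqrt2$.

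For $\varphi=\sqrt2-1$ and $\rho=1/\sqrt2$, the $t_i$ are $2,3,8,20,49,\dots$. Induction with (6) shows that $\mathbf t_i$ has ordinate $(-\varphi)^{i+1}/\sqrt2$ for $i\ge2$, and that $g_{i+1}=2g_i+g_{i-1}$. So the bound is attained.

*The upper bound.* Let $D_k$ be the denominators of the convergents of $\varphi$, so that $\limsup D_{k+1}/D_k=1/\sigma$. Write $\|\cdot\|$ for the distance to the nearest integer.

In a run $(p;a,b)$ with $D_k\le p<D_{k+1}$, the points $f_n$ with $a<n<b$ avoid a half-open arc of length $\|p\varphi\|\ge\|D_k\varphi\|$. The three distance theorem gives $b-a\le D_k+D_{k+1}$. By Lemma 4.2, $\mu$ and $\nu$ are at most $1+1/\sigma$. Since $\kappa\le2$, we get $w_3\le3+2/\sigma$.

*Almost all intercepts.* Take $p=D_k$ and the corresponding arc of length $\|D_k\varphi\|$. The return time to it is $D_k+D_{k+1}$ on a subarc of length $\|D_{k+1}\varphi\|\gg1/D_k$. So the $\rho\in[0,1]$ admitting a run $(D_k;0,b)$ with $b\ge(1-\varepsilon)(D_k+D_{k+1})$ have measure $\gg\varepsilon$.

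Let $k$ run through a sequence along which $D_{k+1}/D_k\to1/\sigma$. By Lemma 5.1,
$$w_2^*\ge1+2(1-\varepsilon)(1+1/\sigma)$$
on a set of positive measure. The exponent is invariant under the ergodic rotation $\rho\mapsto\rho+\varphi$, so this holds almost everywhere. Let $\varepsilon\to0$. ∎

In the extremal example above, the theorems give
$$w_2^*=2+\sqrt2\ <\ w_2=w_3=w_3^*=1+2\sqrt2.$$
For $\varphi=\sqrt3-1$ and $\rho=\varphi/2$, the $t_i$ are $2,5,9,20,35,\dots$. By (6), all indices have type A, and the ordinates of the $\mathbf t_i$ are multiplied by $2-\sqrt3$ every two steps. One finds $\mu=(1+\sqrt3)/2$, $\nu=1$ and $\kappa=1+1/\sqrt3$, so that
$$w_2=w_2^*=2+\sqrt3\ <\ w_3=w_3^*=3+2/\sqrt3.$$
This Sturmian continued fraction is better approximated by cubic numbers than by quadratic ones.

*Proof of Corollary 3.2.* Again we may assume bounded type. Since $g_i\gg d_i$, both inequalities are equivalent to $\theta>1$. Call *centres* the points $\frac12(n,n\varphi+2\rho-m)$ with $n,m$ not both even. They are the points of $\frac12\Lambda+(0,\rho)$ outside $\Lambda+(0,\rho)$.

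Assume (5). Each $p\in\mathcal P_i$ is the abscissa of a vector $\mathbf p=\mathbf u+j\mathbf g$ with $|j|\ll1$. The point $\mathbf r+\frac12(\mathbf g-\mathbf p)$ is a centre, with abscissa $(\pi_i-p)/2$ and ordinate $O(1/t_i)$. Hence $|\pi_i-p|\gg t_i$, and $\theta>1$.

Assume that (5) fails. Then there are numbers $X\to\infty$ and centres $\mathbf c$ with abscissa $o(X)$ and ordinate $o(1/X)$. Fix a large $K$ and consider the indices with $X\le t_i\le KX$.

If $\mathbf x$ is one of $\mathbf r-\mathbf u,\mathbf r,\mathbf t$, then $2(\mathbf x-\mathbf c)$ is a non-zero point of $\Lambda$ with coordinates $O(t_i)$ and $O(1/t_i)$. In bounded type its coordinates have exactly these orders, with constants independent of $K$. Hence the coordinates of $\mathbf x-\mathbf c$ have the signs of those of $\mathbf x$, and $r_i\gg t_i$. Since $r_i$ stays fixed in type B, our range contains two indices of type A if $K$ is large enough.

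Put $\mathbf m_i=\mathbf r_i+\mathbf t_i-2\mathbf c\in\Lambda$; its abscissa is $\pi_i+o(X)$. Write
$$\mathbf u+\mathbf v-\mathbf m=2(\mathbf c-\mathbf r+\mathbf u)=a\mathbf u+b\mathbf v.$$
The sign conditions say that
$$0<au+bv<2u,\qquad-2(\delta-\delta')<a\delta'-b(\delta-\delta')<2\delta'.$$
By the first, $b\ge2$ forces $a<0$, and $b\le-1$ forces $a\ge2$. Both contradict the second. Hence $b=1$ or $(a,b)=(1,0)$, that is,
$$\mathbf m_i\in\mathbf Z\mathbf u_i\quad\text{or}\quad\mathbf m_i=\mathbf v_i.\tag{14}$$

Let $i<i'$ be successive indices of type A in our range. Suppose that the abscissa of $\mathbf m_l$ lies outside $\mathcal P_l$ for all $i\le l\le i'$. Then $\mathbf m_l\ne\mathbf u_l$ for these $l$, and $\mathbf m_l\ne\mathbf v_l$ for $l=i,i'$.

By (14), $\mathbf m_{i+1}=\mathbf m_i+\mathbf v_i$ is primitive, and so it equals $\mathbf v_{i+1}$. Likewise, if $l$ has type B and $\mathbf m_l=\mathbf v_l$, then $\mathbf m_{l+1}=\mathbf v_l+\mathbf u_l$ is primitive and equals $\mathbf v_{l+1}$. We reach $\mathbf m_{i'}=\mathbf v_{i'}$, a contradiction. So some $\mathcal P_l$ contains a number $\pi_l+o(X)$, and $\theta=1$.

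Finally, let $\gamma$ be any irrational number. For almost all $y$ we have $\liminf n\|n\gamma-y\|=0$ [9]. Taking $\gamma=2\varphi$ and $y=-\varphi-2\rho$ shows that (5) fails for almost all $\rho$. The $y$ with $\inf_{n\ne0}|n|\,\|n\gamma-y\|>0$ form a set of Hausdorff dimension one [3]. Taking $\gamma=\varphi$ and $y=-2\rho$ completes the proof. ∎

## References

[1] J.-P. Allouche, J. L. Davison, M. Queffélec and L. Q. Zamboni, *Transcendence of Sturmian or morphic continued fractions*, J. Number Theory 91 (2001), 39–66.

[2] Y. Bugeaud, *Continued fractions with low complexity: transcendence measures and quadratic approximation*, Compos. Math. 148 (2012), 718–750.

[3] Y. Bugeaud, S. Harrap, S. Kristensen and S. Velani, *On shrinking targets for $\mathbf Z^m$ actions on tori*, Mathematika 56 (2010), 193–202.

[4] Y. Bugeaud and M. Laurent, *Exponents of Diophantine approximation and Sturmian continued fractions*, Ann. Inst. Fourier 55 (2005), 773–804.

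[5] Y. Bugeaud and M. Laurent, *Combinatorial structure of Sturmian words and continued fraction expansion of Sturmian numbers*, Ann. Inst. Fourier 73 (2023), 2029–2078.

[6] Y. Bugeaud and J. Schleischitz, *On uniform approximation to real numbers*, arXiv:1512.00780.

[7] C. Choffrut and J. Karhumäki, *Combinatorics of words*, Handbook of Formal Languages, Vol. 1, Springer, 1997.

[8] V. Jarník, *Zum Khintchineschen "Übertragungssatz"*, Trav. Inst. Math. Tbilissi 3 (1938), 193–212.

[9] D. H. Kim, *The shrinking target property of irrational rotations*, Nonlinearity 20 (2007), 1637–1643.

[10] A. Poëls, *Exponents of Diophantine approximation in dimension two for a general class of numbers*, arXiv:2107.05618.

[11] D. Roy, *Approximation to real numbers by cubic algebraic integers I*, Proc. London Math. Soc. 88 (2004), 42–62.

[12] D. Roy, *Extremal numbers and multi-parametric geometry of numbers*, arXiv:2602.01488.

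[13] J. Schleischitz, *Cubic approximation to Sturmian continued fractions*, arXiv:1603.08808.

[14] W. M. Schmidt and L. Summerer, *Parametric geometry of numbers and applications*, Acta Arith. 140 (2009), 67–91.

[15] C.-L. Simon, *Transcendence of simple geodesics on finite modular covers*, arXiv:2606.08842.
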